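# Big-bang nucleosynthesis with sub-GeV photon injection: helium breakup above the giant resonance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reconsider the big-bang nucleosynthesis (BBN) limit on a long-lived particle that decays into photons of a few hundred MeV. At late times these photons reach the nuclei undegraded. The standard fit to $^4$He$(\gamma,pn)$D lies a factor of about 45 below the measured cross section at 245 MeV. Using the measurement, we obtain $\epsilon_0Y_X<5.2\times10^{-14}$ GeV for photon energy $\epsilon_0=245$ MeV and lifetime $10^{12}$ s. This is about three times stronger than the BBN limit from the standard cross sections, and the gain is at least five for late decays alone. With an assumed deuteron yield from pion photoproduction, the gain is about 4 at $10^{11}$ s and 18 at $10^{12}$ s. Only this second, conditional limit competes with the cosmic microwave background (CMB).

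## 1 Introduction

The light elements record any electromagnetic energy released after BBN. Energetic photons destroy D, and they convert $^4$He into D and $^3$He. This limits the abundance of an unstable particle $X$.

For sub-GeV injection the photon spectrum is not universal [1,2]. Kawasaki, Kohri, Moroi, Murai and Murayama [3] solved the shower equations in this regime and bounded $\epsilon_0Y_X$ as a function of the lifetime $\tau_X$. They found that the limit weakens when $\epsilon_0$ is lowered below about 1 GeV. Related calculations appear in Refs. [4,5]. The current standard is the code ACROPOLIS [5], also used in the recent analysis of heavy relics [6]. It takes its nuclear cross sections from the fits of Ref. [7].

Two features of the sub-GeV regime make those fits inadequate.

- After $t\sim10^{10}$ s, a photon of a few hundred MeV usually collides with matter before it scatters on the CMB. Few of its secondaries can dissociate $^4$He, so the cross section at the injection energy controls the yield.
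- The fits describe the giant dipole resonance and then fall as $E^{-3.5}$ or faster. Real helium continues to absorb photons through neutron–proton pairs and the $\Delta(1232)$.

The closest earlier work is by Protheroe, Stanev and Berezinsky [8]. They included fragmentation during pion photoproduction, with assumed branching ratios, and found that it supplies up to half of the deuterium for the universal spectrum. Here we treat the non-universal regime, where high-energy breakup dominates, and obtain a limit from a measured exclusive channel alone.

Section 2 gives the observational input and Section 3 the cross sections. Section 4 derives a lower bound on the deuterium yield. Section 5 presents the limits and compares them with earlier ones, and Section 6 concludes. All numbers are evaluated by hand from the formulas shown.

We take $X\to\gamma\gamma$ at rest, with $Y_X=n_X/s$ before the decay. The electron mass is $m$. Unless stated otherwise, energies are in MeV and cross sections in mb.

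## 2 Observational Abundances of Light Elements

We use the observational values adopted in Ref. [6].

- **D.** The observed ratio is ${\rm D/H}=(2.508\pm0.029)\times10^{-5}$. Standard BBN predicts $(2.51\pm0.07)\times10^{-5}$ or $(2.439\pm0.037)\times10^{-5}$, depending on the nuclear rates [9]. The $2\sigma$ room for additional deuterium is $1.5\times10^{-6}$ or $1.63\times10^{-6}$, respectively. We require
$$\Delta({\rm D/H})<\delta_D=1.7\times10^{-6}.\tag{2.1}$$
- **$^3$He.** The value $^3{\rm He/D}=0.83\pm0.15$ is an upper limit. With the standard prediction $^3{\rm He/H}=1.04\times10^{-5}$ and the lower D prediction, it gives at $2\sigma$
$$\Delta({\rm ^3He/H})-1.13\,\Delta({\rm D/H})<1.7\times10^{-5}=10\,\delta_D.\tag{2.2}$$

Our new limit uses only Eq. (2.1). The standard limit with which we compare uses both conditions.

We set $\eta=6.13\times10^{-10}$ and $Y_p=0.245$. The numbers per baryon are then $x_{\rm H}=0.755$, $x_{\rm He}=0.0613$ and $x_e=0.878$, and $n_{\rm H}/s=6.57\times10^{-11}$. In the allowed range, $x_D\le2.04\times10^{-5}$.

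## 3 Helium Breakup above the Giant Resonance

The standard fits [5,7] have the form $\sigma=\sigma_0(Q/E)^a(1-Q/E)^b$:

| Reaction | $\sigma_0$ | $Q$ | $a$ | $b$ |
|---|---|---|---|---|
| $^4$He$(\gamma,p)$T | 19.5 | 19.81 | 3.5 | 1 |
| $^4$He$(\gamma,n)^3$He | 20.7 | 20.58 | 3.5 | 1 |
| $^4$He$(\gamma,{\rm D})$D | 10.7 | 23.85 | 10.2 | 3.4 |
| $^4$He$(\gamma,pn)$D | 21.7 | 26.07 | 4 | 3 |

Let $\sigma_D$ be the cross section for making deuterons from $^4$He, weighted by their multiplicity. Let $\sigma_3$ be the same for mass-3 nuclei. At 245 MeV the fits give $\sigma_D=2.0\ \mu$b.

We replace this value by one of two inputs.

**Input M (measured channel).** The TAGX experiment found a broad maximum of $94\pm4\ \mu$b at $245\pm6$ MeV in $^4$He$(\gamma,pn)$D [10]. Every other channel adds to $\sigma_D$, so we take
$$\sigma_D(245)=0.09\ {\rm mb}.\tag{3.1}$$
We quote the TAGX value from memory and have not rechecked it against the original tables. We therefore keep $\sigma_D$ explicit in the result. For orientation, the free-deuteron breakup cross section at this energy is about $60\ \mu$b.

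**Input P (pion channels included).** Total absorption on $^4$He is about 1.1 mb at this energy [11]. Ref. [8] assigns $4/7$ of a deuteron to each pion-producing absorption. Since not every absorption produces a pion or breaks the nucleus, we take about 40% of the total:
$$\sigma_D(245)=0.45\ {\rm mb}.\tag{3.2}$$
This value is an assumption, not a measurement.

As in Ref. [3], the fragments are taken to thermalize without further breakup.

## 4 Electromagnetic Shower

We work in the quasi-static approximation of Ref. [3]. The primary photon redshifts by about 1% before colliding at $t=10^{11}$ s, and by about 5% at $10^{12}$ s. Both shifts are small compared with the width of the TAGX maximum.

### 4.1 Opacities

We divide all rates by the baryon density. With $L=\ln(2E/m)$, the high-energy Compton and Bethe–Heitler cross sections are
$$\sigma_C=\pi r_e^2\frac mE\Big(L+\frac12\Big),\qquad \sigma_{BH}=\alpha r_e^2\Big(\frac{28}9L-\frac{218}{27}\Big).$$
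Since $x_{\rm H}+4x_{\rm He}=1$, the matter opacity used in Refs. [3,5] is
$$\Sigma_0=x_e\sigma_C+\sigma_{BH}.$$

Two further processes weaken our limit, and we include both. Pair creation on electrons contributes at most $x_e\sigma_{BH}$ [12]. Hadronic absorption contributes at most 0.58 mb, from 0.6 mb on hydrogen and 2 mb on helium. Thus
$$\Sigma=\Sigma_0+x_e\sigma_{BH}+0.58.\tag{4.1}$$
At 245 MeV, $\sigma_C=3.83$ and $\sigma_{BH}=7.70$, so $\Sigma_0=11.05$ and $\Sigma=18.4$.

Define $z=ET/m^2$. Scattering on thermal photons has the opacity [13]
$$G=\frac{1946}{50625\pi}\,\frac{8\pi^4}{63}\,\frac{\alpha^4z^3}{m^2\,\eta\,2\zeta(3)/\pi^2}=4.29\times10^6\,z^3.\tag{4.2}$$
The energy fractions $\xi$ of the two outgoing photons have the number distribution
$$p(\xi)=\tfrac{20}{7}(1-\xi+\xi^2)^2.$$

Pair creation on thermal photons has the opacity [14]
$$P\simeq5.3\times10^{11}(4\pi z)^{-1/2}e^{-1/z}\qquad(z\ll1).$$
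It is below $10^{-3}G$ for $z\le1/30$.

### 4.2 Yield per injected photon

Let $N(E,T)$ be the number of nuclei of a given kind made by the shower of one photon. Conditioning on the first collision gives the adjoint of the Boltzmann equation:
$$(\Sigma+G+P)\,N(E)=x_{\rm He}\sigma(E)+\int dE'\,\big[K_\gamma(E,E')N(E')+K_e(E,E')N_e(E')\big].\tag{4.3}$$
Here $K_\gamma$ and $K_e$ are the differential opacities for producing photons and electrons. The function $N_e$ is the sum of $N$ over the photons that an electron radiates while cooling.

All kernels are non-negative, and $N$ is the sum of the series obtained by iterating Eq. (4.3). Two standard facts follow.

1. Every partial sum is a lower bound on $N$.
2. A non-negative function for which the left side is at least the right side is an upper bound on $N$. We call it a supersolution. The proof is induction on the partial sums.

The first term of the series gives
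$$N_D(E,T)\ge\frac{x_{\rm He}\sigma_D(E)}{\Sigma+G+P}.\tag{4.4}$$

### 4.3 Average over decay times

The temperature obeys $T\le1.149\ {\rm MeV}\,(t/{\rm s})^{-1/2}$. The right side is the radiation-era relation, and matter only speeds up the cooling. Therefore
$$\frac G\Sigma\le w\equiv\Big(\frac{t_*}{t}\Big)^{3/2},\qquad t_*=\Big[4.40\,E\Big(\frac{4.29\times10^6}{\Sigma}\Big)^{1/3}\Big]^2\ {\rm s}.\tag{4.5}$$
At 245 MeV, $t_*=4.4\times10^9$ s. With $\Sigma_0$ in place of $\Sigma$, it becomes $t_0=6.2\times10^9$ s.

Since $e^{-t/\tau_X}\le1$, the probability that the first collision is on a thermal photon is at most
$$\frac1{\tau_X}\int_0^\infty dt\,\frac{G+P}{\Sigma+G+P}.$$
Without $P$, the integral is at most
$$\int_0^\infty\frac{w\,dt}{1+w}=\frac{4\pi}{3\sqrt3}\,t_*=2.418\,t_*.$$
To include $P$, replace the integrand by 1 for $t<0.24\,t_*$, which covers $z>1/30$. This adds at most $0.4(0.24)^{5/2}t_*=0.011\,t_*$. At later times $P$ adds less than $0.003\,t_*$. The averaged yield thus satisfies
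$$\bar N_D(E)\ge\frac{x_{\rm He}\sigma_D(E)}{\Sigma(E)}\Big(1-2.44\,\frac{t_*(E)}{\tau_X}\Big).\tag{4.6}$$

The same shower destroys some deuterium. Appendix A shows that the number destroyed per injected photon obeys
$$\bar N_{\rm des}(E)\le3.1\times10^{-7}\,E.\tag{4.7}$$
At 245 MeV, with $u=10^{12}\,{\rm s}/\tau_X$, this sharpens to
$$\bar N_{\rm des}\le7.5\times10^{-5}f,\qquad f=\min\{1,\ 0.09+0.31\sqrt u+0.015\,u\}.\tag{4.8}$$

## 5 Results

### 5.1 Injection of a line photon

Suppose each decay emits photons with spectrum $dn_\gamma/dE$. By linearity, Eq. (2.1) requires
$$Y_X\int dE\,\frac{dn_\gamma}{dE}\,\big[\bar N_D(E)-\bar N_{\rm des}(E)\big]<\delta_D\,\frac{n_{\rm H}}s=1.12\times10^{-16}.\tag{5.1}$$
Together with Eqs. (4.6) and (4.7), this gives a closed-form limit for any sub-GeV photon spectrum on which $\sigma_D$ is known, provided the resulting integral is positive.

For two photons of 245 MeV, Eqs. (4.6) and (4.8) give our main result:
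$$\boxed{\ \epsilon_0Y_X<\frac{1.37\times10^{-17}\ {\rm GeV}}{3.33\times10^{-3}\,(\sigma_D/{\rm mb})\,(1-0.0107\,u)-7.5\times10^{-5}f}\ }\tag{5.2}$$
We apply it for $10^{11}\le\tau_X/{\rm s}\le10^{12}$. It is conservative, because all deuterium made by secondary photons has been discarded.

| $\tau_X$ (s) | Input M | Input P | Standard cross sections | Gain, M | Gain, P |
|---|---|---|---|---|---|
| $10^{11}$ | 7.1 | 1.1 | 4.5 | none shown | 4 |
| $3\times10^{11}$ | 5.8 | 1.0 | 9.8 | 1.7 | 10 |
| $10^{12}$ | 5.2 | 0.95 | 17 | 3.3 | 18 |

*Table 1. Upper limits on $\epsilon_0Y_X$, in units of $10^{-14}$ GeV, for $\epsilon_0=245$ MeV. Columns M and P follow from Eq. (5.2). The standard column, and hence the gains, use the estimate in Section 5.2.*

### 5.2 Comparison with previous works

Ref. [3] takes the $(\gamma,pn)$ channel from low-energy data and lists no pion channel. It does not state how the data are continued to high energy. We therefore compare with the fits of Section 3 and the opacity $\Sigma_0$, which are the ingredients of ACROPOLIS.

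For these ingredients, Appendix B gives
$$\bar N_D\lesssim4.7\times10^{-5}+\frac{1.4\times10^7\ {\rm s}}{\tau_X},\qquad\bar N_3\lesssim5.3\times10^{-4}+\frac{2.4\times10^8\ {\rm s}}{\tau_X}.\tag{5.3}$$
The constant terms are upper bounds on the yields of late decays. The $1/\tau_X$ terms are estimates of the contribution from the few particles that decay at $t\lesssim t_0$.

By Eqs. (2.1) and (2.2), the standard limit is no stronger than $1.37\times10^{-17}\ {\rm GeV}/N_{\rm eq}$, where
$$N_{\rm eq}=\max\Big\{\bar N_D,\ \frac{\bar N_3+1.13\,\bar N_{\rm des}}{10}\Big\}.$$
The second entry is the larger, and it gives the standard column of Table 1. We note three points.

1. **Late decays.** As $u\to0$ in the quasi-static equations, no estimate enters. Then $N_{\rm eq}\le5.4\times10^{-5}$, while our net yield is at least $2.9\times10^{-4}$ for input M and $1.49\times10^{-3}$ for input P. The gains are at least 5 and 27.

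2. **Finite lifetimes.** The improvement does not require the estimates in Eq. (5.3) to be accurate. If they were too small by a factor of three, the gains at $10^{12}$ s would still be 2 and 11. ACROPOLIS starts its integration at $\sqrt{10}\,T(\tau_X)$ [5]. It thus omits most of the early term, and its own limit is weaker than our standard column.

3. **Opacity.** We included the extra processes of Eq. (4.1) only in the new limit, where they cost a factor of 1.67. Using the same opacity on both sides would increase the gains.

The CMB also constrains these lifetimes. If all the energy becomes heat, then
$$4y=\frac{\Delta\rho_\gamma}{\rho_\gamma}=2\epsilon_0Y_X\,\frac{7.04}{2.70}\,\frac{\Gamma(3/2)}{T(\tau_X)}.$$
The recent limit $y<5.2\times10^{-6}$ [15] then gives
$$\epsilon_0Y_X<1.6\times10^{-14}\ {\rm GeV}\,\Big(\frac{10^{11}\ {\rm s}}{\tau_X}\Big)^{1/2}.\tag{5.4}$$
The heating approximation is imperfect at these times [16], and we have not corrected for that.

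At $10^{11}$ s, Eq. (5.2) is stronger than Eq. (5.4) if $\sigma_D>0.31$ mb. Input P meets this condition and input M does not. At longer lifetimes CMB anisotropies give the leading constraint [4].

## 6 Conclusions and Discussion

Much of the weakening of the BBN limit for photons of a few hundred MeV at long lifetimes comes from extrapolating giant-resonance fits. One measured reaction raises the late-time deuterium yield at 245 MeV by at least a factor of six. It gives $\epsilon_0Y_X<5.2\times10^{-14}$ GeV at $\tau_X=10^{12}$ s. Eq. (5.1) extends the limit to other energies and to many-body decays.

The improvement has a restricted scope. We have shown no gain below $\tau_X\sim10^{11}$ s or for electron injection. With measured input alone, we improve the BBN limit but do not surpass the CMB. Surpassing Eq. (5.4) requires an inclusive cross section above about 0.3 mb, which the fragmentation model of Ref. [8] suggests but does not establish. A measurement of $^4{\rm He}(\gamma,{\rm D})$ plus anything in the $\Delta$ region would decide this.

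## A Upper Bound on Deuterium Destruction

Write $N_{\rm des}=x_D\,d$. The function $d$ solves Eq. (4.3) with the deuteron absorption cross section $\sigma_d$ as its source. In this appendix $Q=2.22$ MeV.

### A.1 Energy lost below threshold

In the Thomson limit, an electron of Lorentz factor $\gamma$ scatters a photon of energy $\varepsilon$ to $4\gamma^2\varepsilon v$. The variable $v$ has density $3(2v\ln v+v+1-2v^2)$ on $(0,1)$ [17]. Its first three moments are $1/3$, $0.175$ and $0.11$.

For a blackbody, the power-weighted mean energy of the scattered photons is therefore
$$4\gamma^2\times\frac{0.175}{1/3}\times3.83\,T=8.05\,\gamma^2T.$$
Recoil only lowers this mean. By Markov's inequality, the fraction of the power radiated above $Q$ is at most $(E_e/E_1)^2$, where $E_1^2=m^2Q/(8.05\,T)$.

Integrating over the cooling, an electron of energy at most $E$ radiates at least a fraction $\lambda(r)$ of its energy below $Q$. Here $r=E/E_1$, and
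$$\lambda(r)=1-\frac{r^2}3\quad(r\le1),\qquad\lambda(r)=\frac2{3r}\quad(r\ge1).$$

Photon–photon scattering also moves energy below $Q$. The fraction moved is
$$\int_0^{Q/E}\xi\,p(\xi)\,d\xi\ge0.80\,(Q/E)^2,$$
because $p\ge\frac{20}7\cdot\frac9{16}$. Since $z=r^2Q/(8.05E)$, the corresponding energy-loss opacity is at least $6600\,(Q/E)^5r^6$.

### A.2 A linear supersolution

Try $d=cE$ above $Q$ and $d=0$ below. No process creates energy, so this is a supersolution if
$$\sigma_d\le cE\,\big[\Sigma_{\rm tr}\lambda(r)+6600\,(Q/E)^5r^6\big].$$
Here $\Sigma_{\rm tr}$ is the matter opacity weighted by the energy fraction given to charged particles.

The first term decreases with $r$ and the second increases. At every temperature the bracket is therefore at least $\Sigma_{\rm tr}\lambda(r_0)$, where
$$r_0=(\Sigma_{\rm tr}/6600)^{1/6}(E/Q)^{5/6}.$$
Keeping only Klein–Nishina scattering in $\Sigma_{\rm tr}$, we find:

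| $E$ | 2.5 | 3 | 4 | 5 | 7 | 10 |
|---|---|---|---|---|---|---|
| $\sigma_d$ | 1.1 | 1.9 | 2.5 | 2.45 | 2.0 | 1.4 |
| $\Sigma_{\rm tr}$ | 63 | 58 | 51 | 46 | 38 | 31 |
| $\lambda(r_0)$ | 0.91 | 0.89 | 0.82 | 0.76 | 0.61 | 0.47 |
| $100\,\sigma_d/(E\Sigma_{\rm tr}\lambda)$ | 0.77 | 1.23 | 1.49 | 1.40 | 1.23 | 0.96 |

The ratio continues to fall up to 20 MeV. From there to 1 GeV, with pair creation included, $E\Sigma_{\rm tr}\lambda>90$, while $\sigma_d\lesssim1$ even with pion production. Hence $c=0.015$ suffices, and multiplying by $x_D$ gives Eq. (4.7).

### A.3 Refinement at 245 MeV

Apply $d\le cE$ to the products of the first collision. In units of $c\epsilon_0$, there are three contributions for either opacity.

- Direct destruction, Compton-scattered photons and products of hadronic absorption together give less than 0.09.
- A first collision on a thermal photon gives at most $2.44\,t_0/\tau_X=0.015\,u$.
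- An electron radiates at most $E_e^3/(3E_1^2)$ above $Q$. The sum of $(E_e/\epsilon_0)^3$ averages 0.69 for Compton scattering and at most 0.47 for pair creation, so the weighted mean is below 0.55. This gives $0.153\,T/{\rm eV}$. Since $\langle T\rangle\le2.04\sqrt u$ eV, its average is at most $0.31\sqrt u$.

Their sum gives Eq. (4.8).

## B Yields with the Standard Cross Sections

Here $\epsilon_0=245$ MeV and the opacity is $\Sigma_0$. Between 20 and 245 MeV,
$$\Sigma_0\ge9+\frac{400}E\ge\frac{120}{\sqrt E}.$$
For example, $\Sigma_0=29.8,\ 19.8,\ 16.2,\ 13.3,\ 11.9$ at $E=20,\ 40,\ 60,\ 100,\ 150$.

We need the moments $M(s)=\int\sigma E^{s-1}dE$. Each channel contributes $\sigma_0Q^sB(a-s,b+1)$, multiplied by its multiplicity.

| $s$ | $-5/2$ | $-1/2$ | $1/2$ | $3/2$ | $5/2$ |
|---|---|---|---|---|---|
| $\sigma_D$ | $1.0\times10^{-5}$ | 0.0218 | 1.205 | 80.9 | 7680 |
| $\sigma_3$ | $5.2\times10^{-4}$ | 0.447 | 15.06 | 609 | 36900 |

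### B.1 Late decays

As $T\to0$, only Compton scattering produces secondaries above threshold. By the Klein–Nishina formula, a collision at energy $E$ yields at most $k(E)(1+E'^2/E^2)$ photons per unit $\ln E'$, where
$$k(E)=\frac{112}{E\Sigma_0}\le\frac{12.45}{E+44.4},\qquad k_0\equiv k(\epsilon_0)=0.0414.$$

The number of secondary collisions per unit $\ln E'$ obeys
$$\phi(E')\le k_0\Big(1+\frac{E'^2}{\epsilon_0^2}\Big)+\int_{E'}^{\epsilon_0}\frac{dE}E\,k(E)\Big(1+\frac{E'^2}{E^2}\Big)\phi(E).$$
We claim that $\bar\phi=k_0(1+E^2/\epsilon_0^2+17/E)$ is a supersolution. Indeed, $k\bar\phi\le12.45\,k_0(1+E^2/\epsilon_0^2)/E$, and
$$\int_{E'}^{\epsilon_0}\frac{dE}{E^2}\Big(1+\frac{E'^2}{E^2}\Big)\Big(1+\frac{E^2}{\epsilon_0^2}\Big)=\frac43\Big(\frac1{E'}-\frac{E'^2}{\epsilon_0^3}\Big).$$
The claim follows because $12.45\times4/3<17$.

Each collision produces a nucleus with probability $x_{\rm He}\sigma/\Sigma_0$. The late-time yield is thus
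$$N_\infty\le\frac{x_{\rm He}\sigma(\epsilon_0)}{\Sigma_0(\epsilon_0)}+k_0J,\qquad J=\frac{x_{\rm He}}{120}\Big[M(\tfrac12)+17M(-\tfrac12)+\frac{M(\frac52)}{\epsilon_0^2}\Big].$$
For D, the direct term is $1.1\times10^{-5}$ and $J=8.7\times10^{-4}$. For mass 3, they are $3.3\times10^{-5}$ and $1.19\times10^{-2}$. This gives the constant terms of Eq. (5.3).

### B.2 Early decays

This subsection is an estimate. We hold the matter opacity at $\Sigma_0(\epsilon_0)$, neglect thermal pair creation and set $e^{-t/\tau_X}=1$. For the yield of a secondary photon we use
$$N_\infty(E)\simeq\frac{x_{\rm He}\sigma\sqrt E}{120}+k(E)J.$$

*Photon–photon scattering.* This cascade was studied in Ref. [13]; we need its integral over time. Let $A(\xi)$ be the distribution of energy fractions with which photons first meet matter. With $w=(t_0/t)^{3/2}$,
$$(1+w\xi^3)A(\xi)=\delta(1-\xi)+w\int_\xi^1d\xi'\,\xi'^2\,p(\xi/\xi')\,A(\xi').$$
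Its moments satisfy
$$A_s=1-w\,q(s)\,A_{s+3},\qquad q(s)=1-\int_0^1\xi^sp(\xi)\,d\xi.$$

Define $n(\xi)=t_0^{-1}\int A\,dt$ for $\xi<1$. Iterating the recursion and applying Ramanujan's master theorem in $w$ gives
$$\int_0^1\xi^sn\,d\xi=2.418\Big[1-\prod_{j\ge0}\frac{q(s+3j)}{q(s+3j+2)}\Big].$$
At $s=1$ the product vanishes, as energy conservation requires. At $s=0$ the right side is 6.8.

At $s=-1$ there is a double pole with coefficient
$$2.418\times\frac{20}7\times\frac{0.39}{0.466}=5.8.$$
Here $0.466=q'(1)$, and 0.39 is the product over $j\ge1$. Matching the pole and the zeroth moment gives $n\simeq5.8\ln(1/\xi)+1.0$.

The time-integrated yield is $(t_0/\epsilon_0)\int nN_\infty\,dE$. The first term of $N_\infty$ integrates to $x_{\rm He}M(\frac32)/120$, on which the mean of $n$ is 7.7 for D and 10.6 for mass 3. For the second term, $\int kn\,dE\simeq133$. The results are $1.8\times10^{-3}\,t_0$ and $0.020\,t_0$.

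*Inverse Compton photons.* We let the primary reach matter undegraded at all times. This overestimates the contribution, since softer photons make softer electrons.

An electron losing energy $dE_e$ emits $dE_e/\langle E'\rangle$ photons, and $t\propto T^{-2}$. Using the moments in Appendix A.1,
$$\int N_e\,dt=2t_0\,(4\gamma^2T_0)^2\,\frac{E_e}5\times6.2\times\int N_\infty\frac{dE}{E^4}.$$
Here $T_0=14.6$ eV is the temperature at $t_0$, and $6.2=0.33\,\Gamma(6)\zeta(6)/[\Gamma(4)\zeta(4)]$.

For $E_e=\epsilon_0$ the prefactor is $1.10\times10^5\,t_0$. Averaging $\sum(E_e/\epsilon_0)^5$ over the first collision multiplies it by 0.45. The last integral is $8.6\times10^{-9}$ for D and $3.6\times10^{-7}$ for mass 3. The results are $4\times10^{-4}\,t_0$ and $0.018\,t_0$.

Adding the two mechanisms and dividing by $\tau_X$ gives the remaining terms of Eq. (5.3).
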